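\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tP}{\widetilde{P}}

\title{Dubrovnik Power Sums and a State Sum on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

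\begin{document}
\maketitle

\begin{abstract}
Morton, Pokorny, and Samuelson found a presentation of the Dubrovnik skein algebra $\cd(T^2)$ over $\Q(s,v)$ whose generators are power sum elements $\tP_\xx$. We give a short proof of their theorem. The vertex model for $\so_{2N}$, with each state weighted by its homology class, takes values in a quantum torus and sends $\tP_\xx$ to an actual sum of powers, up to a constant. There, all of the relations follow from a one-line calculation. A count of diagrams of bounded length then shows that no information is lost as $N \to \infty$.
\end{abstract}

\section{Introduction}

\subsection{History of the Presentation}

The first skein algebra of the torus to be described by a closed formula was that of the Kauffman bracket, which Frohman and Gelca \cite{FG00} identified with the symmetric part of a quantum torus. Morton and Samuelson \cite{MS17} later presented the HOMFLYPT skein algebra of the torus using power sum elements. The Dubrovnik case is due to Morton, Pokorny, and Samuelson \cite{MPS19}, and it is the main theorem of Pokorny's thesis \cite[Section 3.2]{Pok21}. It appears below as Theorem \ref{thm:main}.

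The only earlier proof we know of is the one in \cite{MPS19}, part of which is given in \cite{Pok21}. It follows the plan of \cite{MS17}. One family of commutators, $[\tP_{1,0},\tP_{0,n}]$, is computed from a recursion for the symmetrizers of the Birman--Murakami--Wenzl (BMW) algebras. A second family, $[\tP_{1,0},\tP_{1,n}]$, needs a separate calculation. The remaining relations come from an induction on the determinant with several cases. Finally, one has to show that there are no further relations.

Our proof computes no commutator in the skein algebra. Instead we map $\cd(T^2)$ to a ring built from quantum tori, where both the relations and the independence of the ordered monomials in the $\tP_\xx$ can be read off. A dimension count shows that the map is injective.

The map has clear ancestors. Queffelec and Russell \cite{QR14} reproved the Frohman--Gelca formula by passing to an oriented skein module, and Queffelec and Wedrich \cite{QW21} described the $\mathfrak{gl}_2$ skein algebra of the torus inside a quantum torus. Turaev \cite{Tur91} turned Jaeger's composition formula \cite{Jae89} into a multiplicative coproduct on HOMFLYPT skein algebras, which G\'omez Garc\'ia \cite{Gom26} has recently explained through parabolic restriction. Our state sum applies the same idea to the restriction from $\so_{2N}$ to its Cartan subalgebra. It is also a relative of Jaeger's expansion of the Kauffman polynomial in HOMFLYPT polynomials (see \cite{Kau91}). The commutator calculation \eqref{eq:torusbracket} is essentially the one by which \cite[Section 3.3]{Pok21} compares the Dubrovnik and HOMFLYPT presentations. Bases indexed by homotopy classes of curves go back to Przytycki \cite{Prz92} for the HOMFLYPT relations, and were found by Lieberum \cite{Lie02} for the Kauffman relations on surfaces with boundary. We need only an upper bound of this kind, and we prove it directly.

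\subsection{Outline}

Section \ref{sec:background} fixes conventions and states the three standard results that we quote: the existence of the BMW symmetrizers (needed to define the generators), the tangle invariant given by the $R$-matrix of $\so_{2N}$, and the irreducibility of the traceless symmetric tensors. None of them concerns the torus, and no result of \cite{MS17}, \cite{MPS19}, or \cite{Pok21} is used.

In Section \ref{sec:torus} we state the presentation and deduce it from two propositions. The first provides the map to the quantum tori and is proved in Section \ref{sec:statesum}. The second is the dimension bound and is proved in Section \ref{sec:count}.

\section{Background on Skein Theory} \label{sec:background}

\subsection{The Dubrovnik Skein Relations}

As in \cite{MPS19,Pok21}, the base ring is $R=\Q(s,v)$. Write
\[
\{n\}=s^n-s^{-n},\qquad z=\{1\},\qquad \delta=1-\frac{v-v^{-1}}{z}.
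\]
Let $\sigma$ be the crossing whose over-strand runs from the bottom left to the top right, $\sigma^{-1}$ the other crossing, $\mathrm{id}$ a pair of vertical strands, and $c$ the cap-cup diagram.

\begin{definition}
For an oriented surface $\Sigma$, the \textbf{Dubrovnik skein algebra} $\cd(\Sigma)$ is the $R$-span of unoriented link diagrams on $\Sigma$, taken up to isotopy and the second and third Reidemeister moves, modulo the following local relations:
\begin{equation} \label{eq:skein}
\sigma-\sigma^{-1}=z\,(\mathrm{id}-c),
\end{equation}
a positive or negative curl may be replaced by a factor $v^{-1}$ or $v$ respectively, and a small circle may be replaced by a factor $\delta$. The product $D_1D_2$ is formed by laying $D_1$ over $D_2$.
\end{definition}

This is the skein algebra of framed links in $\Sigma\times[0,1]$, written in the blackboard framing.

\subsection{Tangles in a Square} \label{sec:tangles}

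The same relations may be imposed on tangle diagrams in a square with a fixed set of endpoints. Their coefficients lie in the Noetherian ring
\[
R_0=\Q[s^{\pm1},v^{\pm1},\delta]\subset R.
\]

\begin{remark} \label{rmk:finite}
For fixed endpoints, the $R_0$-span of all tangles is finitely generated. This is the usual induction on the number of crossings \cite{Mor10}. By \eqref{eq:skein}, a diagram equals a descending one modulo diagrams with fewer crossings. Up to powers of $v$ and $\delta$, a descending diagram is determined by the way it pairs the endpoints.
\end{remark}

Tangles with $n$ lower and $n$ upper endpoints form the $R$-algebra $BMW_n$. It is generated by the copies $\sigma_i^{\pm1}$ and $c_i$ of $\sigma^{\pm 1}$ and $c$ on strands $i$ and $i+1$. The \textbf{symmetrizer} $\tilde y_n\in BMW_n$ (see \cite{BB01}) is the unique nonzero idempotent with
\begin{equation} \label{eq:symmetrizer}
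\sigma_i\tilde y_n=\tilde y_n\sigma_i=s\,\tilde y_n,\qquad c_i\tilde y_n=\tilde y_nc_i=0\qquad(1\le i<n).
\end{equation}

\subsection{The Vector Representation} \label{sec:vector}

Fix $N\ge3$. For $1\le i\le 2N$ put $i'=2N+1-i$. Let $\eps_1,\dots,\eps_N$ be the standard basis of $\Z^N$, orthonormal for the form $(\ ,\ )$. For $i\le N$, set
\[
\eps_{i'}=-\eps_i,\qquad \rho_i=N-i,\qquad \rho_{i'}=-\rho_i.
\]
Let $V$ be the $\Q(s)$-vector space with basis $e_1,\dots,e_{2N}$, where $e_i$ has \textbf{weight} $\eps_i$. Weights add in tensor products, and a subscript $\mu$ denotes the subspace of weight $\mu$. Let $E_{ij}$ be the matrix units, let $\tau$ be the flip of $V\otimes V$, and put
\[
\mathsf R=\sum_{i,j}s^{(\eps_i,\eps_j)}E_{ii}\otimes E_{jj}
+z\sum_{i>j}E_{ij}\otimes\big(E_{ji}-s^{\rho_i-\rho_j}E_{i'j'}\big).
\]
This is the standard $R$-matrix of type $D_N$ \cite{RTF90}. We read tangles from bottom to top.

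\begin{theorem}[\cite{Tur89}; see also {\cite[Proposition 4.1]{GRS22}}] \label{thm:RT}
The assignments
\[
\sigma\mapsto\tau\mathsf R,\qquad \sigma^{-1}\mapsto\mathsf R^{-1}\tau,\qquad
\cap\mapsto\big(e_i\otimes e_j\mapsto\delta_{j,i'}\,s^{-\rho_i}\big),\qquad
\cup\mapsto\sum_i s^{-\rho_i}e_i\otimes e_{i'}
\]
extend, by composition and tensor product, to an invariant $F_N$ of framed tangles which satisfies the Dubrovnik relations with $v=s^{1-2N}$. Each $F_N(T)$ is a homomorphism between tensor powers of the vector representation $V$ of $U_s(\so_{2N})$.
\end{theorem}

All we need to know about $U_s(\so_{2N})$ is that its raising and lowering generators act on $V^{\otimes n}$ by matrices over $\Z[s^{\pm1}]$, which become the Chevalley generators of $\so_{2N}$ at $s=1$. We also use two properties which are visible in the formulas.

\begin{itemize}
\item[(W)] Crossings, caps, and cups preserve the total weight.
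\item[(T)] Suppose that a matrix entry of $F_N(\sigma^{\pm1})$ is nonzero. Then the index at the top of the over-strand is at least the index at its bottom. If both of these equal $i$, then the under-strand also has the same index $j$ at both ends, and the entry is $s^{\pm(\eps_i,\eps_j)}$.
\end{itemize}
For (T), note that $\mathsf R$ is a diagonal matrix plus terms which strictly increase the index in the first tensor factor. Hence so is $\mathsf R^{-1}$, with the inverse diagonal part. For both crossings, the first factor of $\mathsf R^{\pm1}$ belongs to the over-strand.

At $s=1$ a crossing becomes the flip and a cap becomes a nondegenerate symmetric form on $\Q^{2N}$. Let $H_n\subset(\Q^{2N})^{\otimes n}$ be the space of symmetric tensors killed by contraction with this form. It is classical that $H_n$ is an irreducible $\so_{2N}$-module and that the contraction $\mathrm{Sym}^n\to\mathrm{Sym}^{n-2}$ is surjective \cite[Section 19.5]{FH91}. The characters of the $H_n$ are therefore given by
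\begin{equation} \label{eq:harmonic}
\sum_{n\ge0}t^n\sum_{\mu\in\Z^N}\dim (H_n)_\mu\;\xi^\mu=(1-t^2)\prod_{i=1}^{2N}\frac1{1-\xi^{\eps_i}t},
\end{equation}
where the $\xi^\mu$ are the monomials in $N$ commuting invertible variables.

\section{The Skein Algebra of the Torus} \label{sec:torus}

Throughout, $T^2=\RR^2/\Z^2$ carries its flat metric, and $H_1(T^2;\Z)=\Z^2$ has intersection form $\det$.

\subsection{Power Sum Elements} \label{sec:powersums}

Let $A$ be the annulus and $\cl:BMW_n\to\cd(A)$ the closure map. Put $\tilde h_n=\cl(\tilde y_n)$. Following \cite{MPS19,Pok21}, define elements $\tP_k$ of the commutative algebra $\cd(A)$ by
\begin{equation} \label{eq:Pk}
\sum_{k\ge1}\frac{\tP_k}{k}t^k=\ln\Big(1+\sum_{n\ge1}\tilde h_nt^n\Big).
\end{equation}
For a primitive vector $\uu\in\Z^2$, a neighborhood of a closed geodesic of class $\uu$ is an annulus. This gives an algebra homomorphism $\iota_\uu:\cd(A)\to\cd(T^2)$. For $\xx=k\uu$ with $k\ge1$, the \textbf{power sum element} of class $\xx$ is
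\[
\tP_\xx=\iota_\uu(\tP_k).
\]
By its uniqueness, $\tilde y_n$ is fixed by a half-turn of the square, so $\tP_\xx=\tP_{-\xx}$. The power sum elements are thus indexed by $\mathcal X=(\Z^2\setminus\{0\})/\pm1$.

\subsection{The Presentation of $\cd(T^2)$} \label{sec:presentation}

\begin{theorem}[\cite{MPS19,Pok21}] \label{thm:main}
As an $R$-algebra, $\cd(T^2)$ has generators $\tP_\xx$ for $\xx\in\mathcal X$ and defining relations
\begin{equation} \label{eq:main}
[\tP_\xx,\tP_\yy]=\{\det(\xx,\yy)\}\,\big(\tP_{\xx+\yy}-\tP_{\xx-\yy}\big).
\end{equation}
\end{theorem}

The right-hand side is read as $0$ when $\det(\xx,\yy)=0$, so no element is needed for the zero vector.

\begin{corollary} \label{cor:lie}
The $\tP_\xx$ are a basis of a Lie subalgebra $\mathfrak g\subset\cd(T^2)$, and $\cd(T^2)\cong U(\mathfrak g)$.
\end{corollary}

We will deduce both statements from two propositions. For the first, consider the lattice
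\[
L_N=H_1(T^2;\Z^N)=\Z^N\otimes\Z^2,\qquad
\omega(\mu\otimes\xx,\nu\otimes\yy)=(\mu,\nu)\det(\xx,\yy).
\]
The \textbf{quantum torus} $\TT_N$ is the $\Q(s)$-algebra with basis $\{X^\alpha\}_{\alpha\in L_N}$ and product
\[
X^\alpha X^\beta=s^{\omega(\alpha,\beta)}X^{\alpha+\beta}.
\]
Put $p_\xx=\sum_{i=1}^{2N}X^{\eps_i\otimes\xx}$. The number $(\eps_i,\eps_j)$ is $1$ for $j=i$, is $-1$ for $j=i'$, and is $0$ otherwise. So with $d=\det(\xx,\yy)$ we get
\begin{equation} \label{eq:torusbracket}
[p_\xx,p_\yy]=\sum_{i,j}\{(\eps_i,\eps_j)\,d\}\,X^{\eps_i\otimes\xx+\eps_j\otimes\yy}=\{d\}\,(p_{\xx+\yy}-p_{\xx-\yy}).
\end{equation}

To keep $v$ generic, we use all large $N$ at once. Let
\[
\TT_\infty=\prod_{N\ge3}\TT_N\Big/\bigoplus_{N\ge3}\TT_N
\]
be the ring of sequences, where two sequences are identified if they agree for all large $N$. A nonzero polynomial in $s$ and $v$ vanishes at $v=s^{1-2N}$ for only finitely many $N$. Hence $\TT_\infty$ is an $R$-algebra in which $v$ acts as the sequence $(s^{1-2N})_N$. We also write $p_\xx$ for the corresponding element of $\TT_\infty$.

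\begin{proposition} \label{prop:map}
There is an $R$-algebra homomorphism $\Phi:\cd(T^2)\to\TT_\infty$ such that
\[
\Phi(\tP_\xx)=\begin{cases}p_\xx-2&\text{if }\xx\in2\Z^2,\\ p_\xx&\text{otherwise.}\end{cases}
\]
\end{proposition}

For the second proposition, fix a total order on $\mathcal X$. Given a finite multiset $\mm=(\xx_1\le\dots\le\xx_r)$ of elements of $\mathcal X$, possibly empty, put
\[
\tP_\mm=\tP_{\xx_1}\cdots\tP_{\xx_r},\qquad \|\mm\|=|\xx_1|+\dots+|\xx_r|,
\]
where $|\cdot|$ is the Euclidean norm. For $\ell>0$, let $\cd_{\ell}\subset\cd(T^2)$ be the $R$-span of the diagrams whose underlying curves have total length less than $\ell$.

\begin{proposition} \label{prop:count}
The dimension of $\cd_\ell$ is at most the (finite) number of multisets $\mm$ with $\|\mm\|<\ell$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:lie}]
\emph{Step 1: the $\Phi(\tP_\mm)$ are linearly independent.} Consider a nontrivial finite combination $\sum a_\mm\Phi(\tP_\mm)$. Among the multisets with $a_\mm\neq0$, choose one $\mm_0=(\xx_1,\dots,\xx_r)$ with the most elements. For $N\ge r$, look at the coefficient of $X^\alpha$, where
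\[
\alpha=\eps_1\otimes\xx_1+\dots+\eps_r\otimes\xx_r.
\]
As an element of $L_N=(\Z^2)^N$, the vector $\alpha$ has $r$ nonzero coordinates, while each exponent occurring in a factor $\Phi(\tP_\xx)$ has at most one. So a product of at most $r$ factors can contain $X^\alpha$ only if there are exactly $r$ factors and each supplies one coordinate of $\alpha$. This forces $\mm=\mm_0$. The coefficient of $X^\alpha$ in $\Phi(\tP_{\mm_0})$ is a positive integer, because different coordinates are orthogonal for $\omega$. Since $a_{\mm_0}(s,s^{1-2N})\ne0$ for all large $N$, the combination is nonzero.

\emph{Step 2: the $\tP_\mm$ are a basis, and $\Phi$ is injective.} By \eqref{eq:Pk}, $\tP_k$ is a combination of products $\tilde h_{n_1}\cdots\tilde h_{n_j}$ with $n_1+\dots+n_j=k$, and hence of closures of $k$-strand tangles. Draw such a tangle in a very small box, and close it with $k$ strands parallel to the geodesic of class $\uu$. This writes $\tP_{k\uu}$ in terms of diagrams whose lengths are arbitrarily close to $|k\uu|$. Lengths add under multiplication, so $\tP_\mm\in\cd_\ell$ whenever $\|\mm\|<\ell$. By Step 1 and Proposition \ref{prop:count}, these elements are a basis of $\cd_\ell$. Letting $\ell\to\infty$, the $\tP_\mm$ are a basis of $\cd(T^2)$. Step 1 now says that $\Phi$ is injective.

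\emph{Step 3: the presentation.} The vectors $\xx+\yy$ and $\xx-\yy$ are congruent modulo $2\Z^2$, so the constants in Proposition \ref{prop:map} cancel when $\Phi$ is applied to \eqref{eq:main}. What remains is \eqref{eq:torusbracket}. As $\Phi$ is injective, \eqref{eq:main} holds in $\cd(T^2)$.

Let $B$ be the abstract algebra with the stated presentation. In $B$, exchanging two adjacent generators changes a word by shorter words, so the ordered monomials span $B$. The natural map $B\to\cd(T^2)$ carries this spanning family to a basis, and is therefore an isomorphism. Finally, the $\tP_\xx$ are independent by Step 2, their span $\mathfrak g$ is closed under commutators by \eqref{eq:main}, and the presentation of $B$ is then the defining presentation of $U(\mathfrak g)$.
\end{proof}

\subsection{A State Sum on the Torus} \label{sec:statesum}

Here we prove Proposition \ref{prop:map}. Call a diagram $D$ on $T^2$ \textbf{generic} if its horizontal tangencies are nondegenerate maxima and minima lying away from the crossings. The \textbf{vertices} of $D$ are its crossings, maxima, and minima, so that each vertex is a copy of $\sigma^{\pm1}$, $\cap$, or $\cup$. The vertices cut $D$ into \textbf{edges}, some of which may be circles. No edge has a horizontal tangent, and we orient every edge upward.

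A \textbf{state} $f$ labels each edge with an index in $\{1,\dots,2N\}$. At each vertex, the labels select a matrix entry of the corresponding operator in Theorem \ref{thm:RT}. Let $w(f)$ be the product of these entries, and call $f$ \textbf{admissible} if $w(f)\ne0$. For an admissible state, (W) says that the $1$-chain $\sum_e\eps_{f(e)}\otimes e$ is a cycle. Let $[f]\in L_N$ be its homology class.

\begin{definition}
The \textbf{state sum} of a generic diagram $D$ is
\[
\Phi_N(D)=\sum_{f\text{ admissible}}w(f)\,X^{[f]}\in\TT_N.
\]
\end{definition}

\begin{lemma} \label{lem:hom}
The assignment $D\mapsto(\Phi_N(D))_N$ defines an $R$-algebra homomorphism $\Phi:\cd(T^2)\to\TT_\infty$.
\end{lemma}

\begin{proof}
Deforming $D$ through generic diagrams does not change $\Phi_N(D)$. By general position, the other identifications in $\cd(T^2)$ are generated by cancelling a maximum against a minimum, moving an extremum through a crossing, the second and third Reidemeister moves, and the skein relations. Each of these is a linear relation $\sum a_jT_j=0$ among tangles in a small rectangle, with endpoints on its top and bottom, while the rest of the diagram stays fixed. By Theorem \ref{thm:RT}, $\sum a_jF_N(T_j)=0$ at $v=s^{1-2N}$.

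Fix the labels outside the rectangle, including those at the endpoints. All admissible extensions of these labels, to any of the $T_j$, have the same homology class, since two such cycles differ by a cycle in the rectangle. The sum of $w(f)$ over the extensions to $T_j$ is a fixed outside factor times the entry of $F_N(T_j)$ selected by the endpoint labels. So the state sums satisfy the same linear relation, and $\Phi$ is a well-defined $R$-linear map. It sends the empty diagram to $1$.

Now lay $D_1$ over $D_2$ in general position, and let $f$ be an admissible state of $D_1D_2$. Call a crossing between $D_1$ and $D_2$ \emph{mixed}. We claim that no label changes at a mixed crossing. Let $\theta:\Z^N\to\Z$ be the linear map with $\theta(\eps_i)=i-i'$ for all $1\le i\le2N$. This value is strictly increasing in $i$. Consider the integral $1$-chain
\[
\sum_{e\subset D_1}\theta(\eps_{f(e)})\,e,
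\]
where $e$ runs over the edges of $D_1D_2$ that lie on $D_1$. The coefficients of its boundary sum to zero, as they do for any $1$-chain. At a vertex of $D_1$ itself the coefficient is zero by (W). At a mixed crossing it is $\theta(\eps_i)-\theta(\eps_j)$, where $i$ and $j$ are the labels of $D_1$ just below and just above the crossing. Since $D_1$ is the over-strand, (T) gives $i\le j$, so this coefficient is at most zero. Hence all of the coefficients vanish, and the label of $D_1$ never changes. By (T), neither does the label of $D_2$.

The admissible states of $D_1D_2$ are therefore the pairs $(f_1,f_2)$ of admissible states of $D_1$ and $D_2$, and $[f]=[f_1]+[f_2]$. By (T), a mixed crossing $\sigma^{\pm1}$ between strands labelled $i$ and $j$ contributes $s^{\pm(\eps_i,\eps_j)}$. The sign here is the local intersection number of the upward edge of $D_1$ with the upward edge of $D_2$. So the mixed crossings together contribute $s^{\omega([f_1],[f_2])}$, and
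\[
\Phi_N(D_1D_2)=\sum_{f_1,f_2}w(f_1)\,w(f_2)\,s^{\omega([f_1],[f_2])}X^{[f_1]+[f_2]}=\Phi_N(D_1)\,\Phi_N(D_2).\qedhere
\]
\end{proof}

On the closure of a tangle, the state sum is an ordinary trace.

\begin{lemma} \label{lem:trace}
Let $\uu=(a,b)$ be primitive, with its sign chosen so that $b>0$ or $\uu=(1,0)$. For a tangle $T$ with $n$ lower and $n$ upper endpoints,
\[
\Phi_N\big(\iota_\uu(\cl(T))\big)=\sum_{\mu\in\Z^N}\tr\big(F_N(T)\,\big|\,(V^{\otimes n})_\mu\big)\,X^{\mu\otimes\uu}.
\]
\end{lemma}

\begin{proof}
Draw $T$ in a small upright rectangle. If $b>0$, the $n$ closing strands can be drawn going steadily upward, so they have no vertices. If $\uu=(1,0)$, let each closing strand turn to the right through a cap, descend slightly while going once around the torus, and return to the rectangle through a cup. A strand which leaves the rectangle with label $i$ then has labels $i,i',i$, and its two vertices contribute $s^{-\rho_i}s^{-\rho_{i'}}=1$.

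In both cases the closing strands simply force the labels at the top of $T$ to match those at the bottom. Summing over the labels inside the rectangle gives a diagonal entry of $F_N(T)$. If the endpoint labels have total weight $\mu$, then the cycle of the state lies in an annulus around $\uu$ and crosses a transversal arc with total weight $\mu$. Its class is thus $\mu\otimes\uu$.
\end{proof}

An element of $BMW_n$, or an identity between such elements, involves only finitely many coefficients from $R$. So for fixed $n$ and all large $N$, the operator $F_N(\tilde y_n)$ is defined and satisfies \eqref{eq:symmetrizer}. We find its traces by the usual specialization to $s=1$ (compare \cite[Chapter 5]{Jan96}).

\begin{lemma} \label{lem:character}
For fixed $n$ and all large $N$, the trace of $F_N(\tilde y_n)$ on each weight space $(V^{\otimes n})_\mu$ equals $\dim(H_n)_\mu$.
\end{lemma}

\begin{proof}
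Let
\[
W=\{u\in V^{\otimes n}\mid F_N(\sigma_i)u=su\text{ and }F_N(c_i)u=0\text{ for all }i\}.
\]
The image of $F_N(\tilde y_n)$ lies in $W$ by \eqref{eq:symmetrizer}. Write $\tilde y_n$ as a noncommutative polynomial in the $\sigma_i^{\pm1}$ and $c_i$, and let $\lambda\in R$ be its value at $\sigma_i=s$ and $c_i=0$. Then $\tilde y_n=\tilde y_n^2=\lambda\tilde y_n$, so $\lambda=1$. Thus $F_N(\tilde y_n)$ is the identity on $W$. It is a weight-preserving projection onto $W$, and the trace in question is $\dim W_\mu$.

The vectors of $W_\mu$ with coordinates in $\Q[s^{\pm1}]$ form a direct summand of the free module of all such vectors in $(V^{\otimes n})_\mu$, because the quotient is torsion-free over a principal ideal domain. Setting $s=1$ in these vectors therefore gives a subspace $\overline W=\bigoplus_\mu\overline W_\mu$ of $(\Q^{2N})^{\otimes n}$ with $\dim\overline W_\mu=\dim W_\mu$. The equations for $W$ specialize to the equations for $H_n$, so $\overline W\subset H_n$. Since $W$ is stable under $U_s(\so_{2N})$, the space $\overline W$ is stable under $\so_{2N}$. It is nonzero, because the formulas of Section \ref{sec:vector} show that $e_1^{\otimes n}\in W$. As $H_n$ is irreducible, $\overline W=H_n$.
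\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:map}]
Take $\Phi$ from Lemma \ref{lem:hom}, and let $\uu$ be as in Lemma \ref{lem:trace}. The form $\omega$ vanishes on $\Z^N\otimes\uu$, so we may substitute $X^{\mu\otimes\uu}$ for $\xi^\mu$ in \eqref{eq:harmonic}. Lemmas \ref{lem:trace} and \ref{lem:character} then give
\[
1+\sum_{n\ge1}\Phi\big(\iota_\uu(\tilde h_n)\big)\,t^n=(1-t^2)\prod_{i=1}^{2N}\frac1{1-X^{\eps_i\otimes\uu}\,t},
\]
where the coefficient of each power of $t$ on the right is regarded as a sequence in $N$. Now take logarithms. Since $\Phi\circ\iota_\uu$ is an algebra homomorphism, \eqref{eq:Pk} shows that the coefficients of $t^k/k$ on the two sides are
\[
\Phi(\tP_{k\uu})=\sum_{i=1}^{2N}X^{\eps_i\otimes k\uu}-\big(1+(-1)^k\big).
\]
This is the claimed formula, since $k\uu\in2\Z^2$ exactly when $k$ is even.
\end{proof}

\subsection{Counting Short Diagrams} \label{sec:count}

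It remains to prove Proposition \ref{prop:count}. Modulo $z$, crossings can be switched freely, so a diagram is essentially determined by its homotopy class. Bounding the length allows us to pass from this observation to a statement over $R$ by Nakayama's lemma. Let $M_\ell\subset\cd(T^2)$ be the $R_0$-span of the diagrams of length less than $\ell$, so that $\cd_\ell=RM_\ell$.

\begin{lemma} \label{lem:fg}
The $R_0$-module $M_\ell$ is finitely generated.
\end{lemma}

\begin{proof}
Let $D$ have length less than $\ell$. The average number of points in which $D$ meets a horizontal circle is $\int_D|dy|<\ell$. So some horizontal circle in general position meets $D$ in fewer than $\ell$ points, and so does some vertical circle. After an isotopy, $D$ is therefore obtained by gluing the opposite sides of a tangle in the unit square with fewer than $\ell$ equally spaced endpoints on each side. There are finitely many such sets of endpoints. By Remark \ref{rmk:finite}, $M_\ell$ lies in a finitely generated module over the Noetherian ring $R_0$.
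\end{proof}

\begin{lemma} \label{lem:homotopy}
Let $D$ and $D'$ be diagrams of length less than $\ell$, and suppose that their components can be matched and oriented so that corresponding components are homologous. Then $D-v^jD'\in zM_\ell$ for some $j\in\Z$.
\end{lemma}

\begin{proof}
Lift two corresponding components, of class $\xx\in\Z^2$, to smooth maps $\gamma_0,\gamma_1:\RR\to\RR^2$ with $\gamma_i(q+1)=\gamma_i(q)+\xx$. Then $\gamma_t=(1-t)\gamma_0+t\gamma_1$ descends to a homotopy of closed curves on $T^2$. By the triangle inequality,
\[
\mathrm{length}(\gamma_t)\le(1-t)\,\mathrm{length}(\gamma_0)+t\,\mathrm{length}(\gamma_1).
\]
Doing this for all components at once joins the curves underlying $D$ to those underlying $D'$ through systems of curves of total length less than $\ell$. This strict bound survives a $C^1$-small perturbation. We may thus assume that the homotopy is generic, that is, it consists of isotopies and finitely many Reidemeister moves on curves without crossing information.

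Each of these moves can be carried out on a diagram after switching some of its crossings, and a move of the first type contributes a factor $v^{\pm1}$. At the end, further switches give $D'$. By \eqref{eq:skein}, each switch changes the diagram by $\pm z$ times the difference of its two smoothings at that crossing. A smoothing can be drawn with an arbitrarily small change in length, so this difference lies in $M_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Define the \emph{type} of a diagram to be the multiset of nonzero homology classes, up to sign, of its components. A diagram of type $\mm$ has length at least $\|\mm\|$. For each type $\mm$ which occurs among diagrams of length less than $\ell$, choose one such diagram and delete its null-homologous components. Call the result $D_\mm$, and let $S\subset M_\ell$ be the $R_0$-span of the $D_\mm$. It is enough to show that $RS=\cd_\ell$.

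Let $D$ have length less than $\ell$, type $\mm$, and $g$ null-homologous components. Apply Lemma \ref{lem:homotopy}, taking for $D'$ the union of $D_\mm$ with $g$ very small disjoint circles. This gives $D-v^j\delta^gD_\mm\in zM_\ell$. Hence
\[
M_\ell=S+zM_\ell.
\]
By Lemma \ref{lem:fg} and Nakayama's lemma, there is an $a\in R_0$ with $(1-za)M_\ell\subset S$. The element $z$ is not a unit of $R_0$, because setting $v=1$ sends $\delta$ to $1$ and maps $R_0$ onto $\Q[s^{\pm1}]$, where $z$ is not a unit. So $1-za$ is a nonzero element of the field $R$, and $\cd_\ell=RM_\ell=RS$.
\end{proof}

\end{document}
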